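\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\T}{\mathcal T}

\title{Contrast-independent convergence of the multigrid method for
fractional diffusion with variable order and diffusivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Anomalous diffusion in heterogeneous media is described by nonlocal operators
whose order $s(x)$ and diffusivity $\kappa(x)$ change from point to point. For
constant data, multilevel solvers are well understood [Borthagaray, Nochetto,
Wu, and Xu, {\em Math. Comp.}, 92 (2023), pp.~2439--2473; Faustmann, Hilbert,
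Mira\c{c}i, and Praetorius, arXiv:2611.06577]. That theory uses a Sobolev norm
of fixed order, and gives no uniform bound when the order jumps or the contrast
is large. We prove that the standard geometric V-cycle, with one pointwise
smoothing step, converges uniformly for every kernel comparable to
$\kappa(x)|x-y|^{-d-2s(x)}+\kappa(y)|x-y|^{-d-2s(y)}$. The functions
$\kappa\ge0$ and $s\in[s_0,s_1]\subset(0,1)$ need only be measurable, and the
rate is independent of both of them and of the number of levels. A damped BPX
preconditioner of linear cost is shown to be uniform in the same sense. Finally,
we determine exactly which means of $\kappa(x)$ and $\kappa(y)$ give a
contrast-independent V-cycle: those comparable to the arithmetic mean.
\end{abstract}

\section{Introduction}
Fractional models of layered and fractured media, and of material interfaces,
let the order and the diffusivity depend on the position
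\cite{Alzahrani,DEliaGlusa,Lei}. Their stiffness matrices are dense and ill
conditioned. Low-rank compression reduces the cost of a matrix-vector product,
but an iterative solver also needs a convergence rate that does not deteriorate
with the mesh size or with the heterogeneity of the medium.

For constant order and diffusivity much is known. Multigrid methods were studied
in \cite{AinsworthGlusa,JiangXu}, and in \cite{CNOS} for the extension
formulation. Additive preconditioners that are optimal on graded meshes were
given in \cite{BNWX,FMP}, and uniform contraction of multigrid on adaptive
meshes was recently proved in \cite{FHMP}. For a preconditioner that is robust in
the horizon, see \cite{Lu}. If the order is variable and smooth, wavelet
preconditioners are available \cite{SRS}. The related multiscale
characterizations of function spaces assume a log-H\"older continuous order
\cite{KV}, or growth conditions on local averages of the weights
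\cite{Tyulenev}. To our knowledge, it has remained open whether multigrid
converges uniformly when the order is discontinuous or the contrast is
unbounded. For second order equations it does not. Robust bounds there require
assumptions such as quasi-monotonicity, or jumps that are resolved by the
coarsest mesh \cite{DSW,Oswald,XuZhu}.

This paper answers the question for all symmetric kernels comparable to
\begin{equation}\label{1.1}
 \frac{\kappa(x)}{|x-y|^{d+2s(x)}}+\frac{\kappa(y)}{|x-y|^{d+2s(y)}} .
\end{equation}
The class contains the arithmetic mean of the diffusivities, the order
$\max\{s(x),s(y)\}$ at short distances, and the symmetric stable-like forms of
\cite{Uemura}. We show that the unmodified V-cycle on quasi-uniform meshes
converges at a rate independent of $\kappa$ and $s$ (Theorem \ref{thm3.7}). No
continuity, contrast bound, geometric condition or alignment with the meshes is
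needed. The same holds for a BPX preconditioner with explicit local damping
(Theorem \ref{thm4.2}). On the other hand, the result fails for the geometric
and harmonic means of the diffusivities, and for the average of a discontinuous
order (Theorem \ref{thm5.3}).

The proof regards the energy as a superposition of elementary forms, one for
each centre $x$. In each of them $\kappa(x)$ is a constant factor and $s(x)$ is
a fixed exponent. An estimate that is valid for every centre can therefore be
integrated in $x$, however rough the data are. We apply this to the $L^2$
projections with a weight generated by the tail of the kernel, a different weight
on each level. Weighted projections were used for jump coefficients in
\cite{BrambleXu}, and the passage from a decomposition to a convergence rate
follows the subspace correction theory of \cite{BPWX,Xu92}.

Section 2 describes the model and the algorithm. Section 3 proves the uniform
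convergence of the V-cycle, and Section 4 treats the additive preconditioner.
Section 5 extends both results to other kernels and gives the counterexamples.
Section 6 contains some closing remarks.

\section{Preliminaries: the heterogeneous model and the V-cycle}
\subsection{The nonlocal form and its discretization}
Let $\Omega\subset\R^d$, $d\ge1$, be a bounded Lipschitz polyhedral domain.
Trial and test functions are extended by zero outside $\Omega$. Integrals without
a domain are taken over $\R^d$, and $r$ always denotes $|x-y|$. For a measurable
kernel $\gamma\ge0$, put
\begin{equation}\label{2.1}
 a(u,v)=\iint (u(x)-u(y))(v(x)-v(y))\,\gamma(x,y)\,dy\,dx,
 \qquad \|u\|_a^2=a(u,u).
\end{equation}
This form is symmetric even if $\gamma$ is not. We assume that there are
constants $0<s_0\le s_1<1$ and $\Lambda\ge1$, and a measurable function
$k\ge0$ on $\R^d\times(0,\infty)$, such that
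\begin{gather}
 k(x,r)\le\gamma(x,y)\le\Lambda k(x,r),\label{2.2}\\
 \lambda^{d+2s_0}k(x,\lambda t)\le k(x,t)\le\lambda^{d+2s_1}k(x,\lambda t)
 \qquad\forall\, t>0,\ \lambda\ge1,\label{2.3}\\
 0<\int k(x,1+|x|)\,dx<\infty.\label{2.4}
\end{gather}
The main example is $k(x,t)=\kappa(x)t^{-d-2s(x)}$ with $\kappa\ge0$ and
$s_0\le s(x)\le s_1$. Condition (\ref{2.4}) only makes $a$ finite and definite on
the finite element spaces; the value of the integral enters no estimate. None of
the conditions compares $k$ at two different points.

Suppose that a symmetric kernel $\Gamma$ satisfies
$k(x,r)+k(y,r)\le2\Gamma(x,y)\le\Lambda(k(x,r)+k(y,r))$. Then
$\gamma=2\Gamma\,k(x,r)/(k(x,r)+k(y,r))$, with $0/0=0$, satisfies (\ref{2.2})
and defines the same form as $\Gamma$. Thus all kernels comparable to
(\ref{1.1}) are covered.

Let $\T_0,\dots,\T_J$, $J\ge1$, be nested conforming simplicial meshes of
$\Omega$, and let $h_j=2^{-j}h_0$. Each $T\in\T_j$ has diameter at most $h_j$
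and contains a ball of radius $\sigma h_j$. Let $\M_j$ be the space of continuous
piecewise linear functions on $\T_j$ that vanish on $\partial\Omega$. Its
interior nodes are $z\in\N_j$, with $\N_0\ne\emptyset$, and its hat functions are
$\phi_{j,z}$. We solve
\[
 u\in\M_J,\qquad a(u,v)=f(v)\quad\forall v\in\M_J .
\]
The diagonal of the stiffness matrix on level $j$ and its norm are
\[
 D_{j,z}=a(\phi_{j,z},\phi_{j,z}),\qquad
 \|v\|_{D_j}^2=\sum_{z\in\N_j}D_{j,z}v(z)^2 .
\]
We write $X\lesssim Y$ if $X\le CY$ with $C$ depending only on
$d,\Omega,h_0,\sigma,s_0,s_1,\Lambda$ and the Jacobi parameter $\omega$ below,
and $X\simeq Y$ if also $Y\lesssim X$. In particular, $C$ is independent of $k$
and $J$. We use the usual inverse estimates
$h_j|\nabla p|\lesssim\|p\|_{L^\infty(T)}\simeq h_j^{-d/2}\|p\|_{L^2(T)}$
for affine $p$ and $T\in\T_j$.

\subsection{The multigrid algorithm}
Let $A_j:\M_j\to\M_j'$ be the Galerkin operator, $(A_jv)(w)=a(v,w)$. The
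smoother $S_j:\M_j'\to\M_j$ is either one Gauss--Seidel sweep started from zero,
in any order, or one damped Jacobi step
\[
 S_jf=\omega\sum_{z\in\N_j}\frac{f(\phi_{j,z})}{D_{j,z}}\,\phi_{j,z},
 \qquad 0<\omega<\frac1{d+1}.
\]

\medskip\noindent
{\bf Algorithm 1} (V-cycle). Put $B_0=A_0^{-1}$. For $j\ge1$ and $f\in\M_j'$,
compute $B_jf=v_3$ as follows.
\begin{enumerate}
\item Pre-smoothing: $v_1=S_jf$.
\item Coarse correction: $v_2=v_1+B_{j-1}\big((f-A_jv_1)|_{\M_{j-1}}\big)$.
\item Post-smoothing: $v_3=v_2+S_j^{T}(f-A_jv_2)$.
\end{enumerate}
For $e\in\M_J$, let $K_je=e-S_j(a(e,\cdot)|_{\M_j})$, with $S_0=A_0^{-1}$. With
$*$ denoting the adjoint for $a$, the error operator has the standard form
\cite{Xu92}
\begin{equation}\label{2.5}
 I-B_JA_J=E^*E,\qquad E=K_0K_1\cdots K_J .
\end{equation}

\section{Convergence of the V-cycle for arbitrary order and diffusivity}
We first introduce the weights and establish several lemmas. Let
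$\epsilon=\min\{s_0,1-s_1\}$, $r_j=\max\{r,h_j\}$ and
$\tau_j=\min\{r/h_j,h_j/r\}^\epsilon$. Since $\sum_j\tau_j\lesssim1$, the parts
of the energy at the individual scales satisfy
\begin{equation}\label{3.1}
 b_j(u):=\iint\tau_j\,|u(x)-u(y)|^2\gamma\,dy\,dx,\qquad
 \sum_{j=0}^Jb_j(u)\lesssim\|u\|_a^2 .
\end{equation}
Define $q_j(x)=h_j^dk(x,h_j)$ and
\begin{equation}\label{3.2}
\begin{aligned}
 \gamma_j(x,y)&=\min\{\gamma(x,y),k(x,h_j)\},&
 V_j(y)&=\int\gamma_j(x,y)\,dx,\\
 \beta_j(x,y)&=(h_j/r_j)^\epsilon k(x,r_j),&
 W_j(y)&=\int\beta_j(x,y)\,dx .
\end{aligned}
\end{equation}
For a weight $U\ge0$, write $(u,v)_U=\int_\Omega Uuv$ and $\|u\|_U^2=(u,u)_U$.
Conditions (\ref{2.2}) and (\ref{2.3}) give directly
\begin{gather}
 \beta_j\le k(x,r_j)\le\gamma_j\le\Lambda k(x,r_j),\qquad
 \gamma_j=\gamma\ \text{ if } r\ge\Lambda h_j,\label{3.3}\\
 \beta_j\le\tau_j\gamma,\qquad
 \tau_j\gamma\le\Lambda\beta_j\ \text{ if } r\ge h_j.\label{3.4}
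\end{gather}
Moreover, $k(x,r)\le(h_j/r)^{d+2s_1}k(x,h_j)$ for $r\le h_j$, and
$k(x,r)\le(h_j/r)^{d+2s_0}k(x,h_j)$ for $r\ge h_j$. As $2-\epsilon>2s_1$ and
$\epsilon<2s_0$, it follows that
\begin{equation}\label{3.5}
 \int\tau_j^{-1}\min\{1,r/h_j\}^2\,\gamma(x,y)\,dy\lesssim q_j(x).
\end{equation}

The function $q_j$ is as rough as the data. The next lemma shows that $V_j$ and
$W_j$ vary slowly on the scale $h_j$.

\begin{lemma}\label{lem3.1}
We have $0<W_j\le V_j<\infty$. With $\lambda=1+|y-y'|/h_j$,
\begin{equation}\label{3.6}
\begin{gathered}
 \beta_j(x,y)\le\lambda^{d+2}\beta_j(x,y'),\\
 W_j(y)\le\lambda^{d+2}W_j(y'),\qquad V_j(y)\le\Lambda\lambda^{d+2}V_j(y').
\end{gathered}
\end{equation}
In particular, $k(x,h_j)\le(1+r/h_j)^{d+2}\beta_j(x,y)$. Furthermore,
\begin{equation}\label{3.7}
 0\le V_{j+1}-V_j\lesssim W_j,\qquad \sum_{i=0}^jW_i\lesssim V_j .
\end{equation}
\end{lemma}
\begin{proof}
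For fixed $y$ and $j$, the ratio of $r_j$ to $1+|x|$ is bounded above and below
in $x$. Hence the first claim follows from (\ref{2.3}), (\ref{2.4}) and
(\ref{3.3}).

Both $\psi(t)=k(x,t)$ and $\psi(t)=t^{-\epsilon}k(x,t)$ are nonincreasing and
satisfy $\psi(t)\le\lambda^{d+2}\psi(\lambda t)$, because $2s_1+\epsilon<2$.
Also $\max\{|x-y'|,h_j\}\le\lambda\max\{|x-y|,h_j\}$. Together with (\ref{3.3}),
this gives (\ref{3.6}). The particular case uses $\beta_j(x,x)=k(x,h_j)$.

The difference $\gamma_{j+1}-\gamma_j$ is nonnegative and vanishes for
$r\ge\Lambda h_j$. For $r<\Lambda h_j$ it is at most
$k(x,h_{j+1})\lesssim k(x,h_j)\lesssim\beta_j$. This proves the first part of
(\ref{3.7}).

For the second part, let $i\le j$. If $h_i\ge r_j$, then
$\beta_i=k(x,h_i)\le(r_j/h_i)^dk(x,r_j)$. If $h_i<r_j$, then $r_j=r$ and
$\beta_i=(h_i/r_j)^\epsilon k(x,r_j)$. Summing the two geometric series gives
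$\sum_{i\le j}\beta_i\lesssim k(x,r_j)\le\gamma_j$, and we integrate in $x$.
\end{proof}

By (\ref{3.6}), each weight $U\in\{V_j,W_j,V_j^2/W_j\}$ varies by a bounded
factor on each simplex of $\T_j$. Therefore
\begin{equation}\label{3.8}
 \|v\|_U^2\simeq h_j^d\sum_{z\in\N_j}U(z)v(z)^2\qquad\forall v\in\M_j .
\end{equation}

\begin{lemma}\label{lem3.2}
For $u\in\M_J$ and $c\in\M_j$,
\begin{equation}\label{3.9}
 \|u\|_{V_0}\lesssim\|u\|_a,\qquad D_{j,z}\simeq h_j^dV_j(z),\qquad
 \|c\|_{D_j}\simeq\|c\|_{V_j}.
\end{equation}
Moreover, with
$F_j(c,u)=\iint_{r\ge\Lambda h_j}c(y)(u(y)-u(x))\gamma\,dy\,dx$,
\begin{equation}\label{3.10}
 |a(c,u)-F_j(c,u)|\lesssim\|c\|_{W_j}\,b_j(u)^{1/2}.
\end{equation}
\end{lemma}
\begin{proof}
Let $v$ be continuous and vanish outside a ball $B(z,h)$. We claim that for every
$x$,
\begin{equation}\label{3.11}
 \int v(y)^2k(x,\max\{r,h\})\,dy\lesssim\int|v(x)-v(y)|^2k(x,r)\,dy .
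\end{equation}
If $x\notin B(z,h)$, then $v(x)=0$ and this is clear. Otherwise
$k(x,r)\gtrsim k(x,h)$ for $y\in B(z,2h)$. Since $v=0$ on
$B(z,2h)\setminus B(z,h)$,
\[
 \int v^2\le2\int_{B(z,h)}|v-v(x)|^2+2|B(z,h)|\,v(x)^2
 \le2\int_{B(z,2h)}|v-v(x)|^2,
\]
and (\ref{3.11}) follows. Integrate it in $x$ and use (\ref{3.3}). The choice
$h=\max\{h_0,\operatorname{diam}\Omega\}$ gives the first inequality of
(\ref{3.9}). The choice $h=h_j$, $v=\phi_{j,z}$ gives
$h_j^dV_j(z)\lesssim D_{j,z}$.

Next put $\tilde c(x,y)=c(x)-c(y)$ for $r<\Lambda h_j$, and $\tilde c(x,y)=c(x)$
for $r\ge\Lambda h_j$. The inverse estimates give
\[
 \tilde c(x,y)^2\lesssim\min\{1,r/h_j\}^2\,h_j^{-d}
 \int_{B(x,(\Lambda+2)h_j)}c(\xi)^2\,d\xi .
\]
By (\ref{3.5}) and Lemma \ref{lem3.1}, we obtain
\begin{equation}\label{3.12}
 \iint\tau_j^{-1}\tilde c^{\,2}\gamma\,dy\,dx
 \lesssim\iint_{|x-\xi|\le(\Lambda+2)h_j}k(x,h_j)c(\xi)^2\,d\xi\,dx
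 \lesssim\|c\|_{W_j}^2 .
\end{equation}
Now $c(x)-c(y)=\tilde c(x,y)-c(y)1_{\{r\ge\Lambda h_j\}}$. Since $\tau_j\le1$,
(\ref{3.12}) and (\ref{3.3}) imply $\|c\|_a\lesssim\|c\|_{V_j}$. Together with
(\ref{3.8}), this completes (\ref{3.9}). The same identity shows that
\[
 a(c,u)-F_j(c,u)=\iint\tilde c(x,y)(u(x)-u(y))\gamma\,dy\,dx,
\]
and (\ref{3.10}) follows from (\ref{3.12}) by the Cauchy--Schwarz inequality.
\end{proof}

Let $Q_j$ be the orthogonal projection onto $\M_j$ for $(\cdot,\cdot)_{V_j}$. Its
mass matrix is ${\bf M}_j=((\phi_{j,z},\phi_{j,z'})_{V_j})_{z,z'}$. Put
$\rho_j(\xi)=h_j^{-d}(1+|\xi|/h_j)^{-2d-3}$. The decay argument in the next
proof is the classical one for band matrices \cite{DMS}.

\begin{lemma}\label{lem3.3}
There is $\mu\gtrsim1$ such that
\begin{equation}\label{3.13}
 |({\bf M}_j^{-1})_{zz'}|\lesssim\frac{e^{-\mu|z-z'|/h_j}}{h_j^dV_j(z')} .
\end{equation}
For all $u\in\M_J$, $y\in\R^d$ and $t\in\R$,
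\begin{equation}\label{3.14}
 |Q_ju(y)-t|^2\lesssim\int|u(\xi)-t|^2\rho_j(y-\xi)\,d\xi .
\end{equation}
\end{lemma}
\begin{proof}
Let $\Delta=\operatorname{diag}(h_j^dV_j(z))$. By (\ref{3.8}), the matrix
$X=\Delta^{-1/2}{\bf M}_j\Delta^{-1/2}$ has its spectrum in an interval
$[C^{-1},C]$ with $C\lesssim1$. In the series
$X^{-1}=C^{-1}\sum_{n\ge0}(I-X/C)^n$, the $n$th power has norm at most
$(1-C^{-2})^n$, and its $(z,z')$ entry vanishes if $|z-z'|>nh_j$. Hence the
entries of $X^{-1}$ decay exponentially in $|z-z'|/h_j$. By (\ref{3.6}), the
factor $(V_j(z')/V_j(z))^{1/2}$ grows only polynomially, and it is absorbed by
halving the decay rate. This proves (\ref{3.13}).

The integral kernel of $Q_j$ is
$\sum_{z,z'}\phi_{j,z}(y)({\bf M}_j^{-1})_{zz'}\phi_{j,z'}(\xi)V_j(\xi)$. By
(\ref{3.13}) and (\ref{3.6}), its modulus is $\lesssim\rho_j(y-\xi)$. Since
$\int\rho_j\simeq1$, every $g\in L^2(\Omega)$ satisfies
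\[
 |Q_jg(y)|^2\lesssim\int_\Omega g(\xi)^2\rho_j(y-\xi)\,d\xi .
\]
Let $\chi=\sum_{z\in\N_j}\phi_{j,z}$ and
$\Sigma=\{\xi:\operatorname{dist}(\xi,\Omega^c)\le h_j\}$. Then
$0\le1-\chi\le1_\Sigma$ and $Q_ju-t=Q_j(u-t\chi)-t(1-\chi)$. Therefore
\[
 |Q_ju(y)-t|^2\lesssim\int|u(\xi)-t|^2\rho_j(y-\xi)\,d\xi
 +t^2\Big(\int_\Sigma\rho_j(y-\xi)\,d\xi+1_\Sigma(y)\Big).
\]
As $\Omega$ is Lipschitz, $|B(\xi,2h_j)\setminus\Omega|\gtrsim h_j^d$ for
$\xi\in\Sigma$. Also, $\rho_j$ changes by a bounded factor over a distance
$2h_j$. By Fubini's theorem, the last bracket is therefore
$\lesssim\int_{\Omega^c}\rho_j(y-\xi)\,d\xi$. Finally, $t^2=|u-t|^2$ on
$\Omega^c$, which gives (\ref{3.14}).
\end{proof}

We now apply (\ref{3.14}) with $t=u(x)$, separately for each centre $x$.

\begin{lemma}\label{lem3.4}
For $u\in\M_J$ and $w=u-Q_ju$,
\begin{equation}\label{3.15}
 \int q_jw^2+\|w\|_{W_j}^2+b_j(w)\lesssim b_j(u).
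\end{equation}
\end{lemma}
\begin{proof}
Let $g(x)=\sup_{|y-x|\le2h_j}|Q_ju(y)-u(x)|$. By (\ref{3.14}),
\[
 g(x)^2\lesssim\int|u(\xi)-u(x)|^2\rho_j(x-\xi)\,d\xi .
\]
Lemma \ref{lem3.1} gives
\[
 q_j(x)\rho_j(x-\xi)\le\beta_j(x,\xi),\qquad
 \int\beta_j(x,y)\rho_j(y-\xi)\,dy\lesssim\beta_j(x,\xi).
\]
Using (\ref{3.14}) once more, and then (\ref{3.4}), we find
\begin{equation}\label{3.16}
\begin{split}
 \int q_jg^2&+\iint\beta_j|Q_ju(y)-u(x)|^2\,dy\,dx\\
 &\lesssim\iint\beta_j(x,\xi)|u(\xi)-u(x)|^2\,d\xi\,dx\le b_j(u).
\end{split}
\end{equation}
The first two terms of (\ref{3.15}) are now controlled, because $|w(x)|\le g(x)$
and $|w(y)|\le|Q_ju(y)-u(x)|+|u(x)-u(y)|$.

For the third term it suffices to bound $b_j(Q_ju)$. If $r\le h_j$, the inverse
estimate for $Q_ju-u(x)$ gives $|Q_ju(x)-Q_ju(y)|\lesssim(r/h_j)g(x)$. If
$r>h_j$, we use $|Q_ju(x)-Q_ju(y)|\le g(x)+|Q_ju(y)-u(x)|$. By (\ref{3.5}) and
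(\ref{3.4}), $b_j(Q_ju)$ is bounded by a multiple of the left side of
(\ref{3.16}).
\end{proof}

\begin{lemma}\label{lem3.5}
Let $u\in\M_J$, $v_0=Q_0u$, and $v_j=Q_ju-Q_{j-1}u$ for $1\le j\le J$. Then
$u=\sum_jv_j$ and
\begin{equation}\label{3.17}
 \sum_{j=0}^J\|v_j\|_{V_j}^2\lesssim\|u\|_a^2 .
\end{equation}
Moreover, for every $c\in\M_j$,
\begin{equation}\label{3.18}
 |a(c,u-Q_ju)|\lesssim\|c\|_{V_j}\,b_j(u)^{1/2}.
\end{equation}
\end{lemma}
\begin{proof}
Put $w_j=u-Q_ju$, so that $w_J=0$. Orthogonality gives
$\|v_0\|_{V_0}^2+\|w_0\|_{V_0}^2=\|u\|_{V_0}^2$ and, for $j\ge1$,
\[
 \|v_j\|_{V_j}^2+\|w_j\|_{V_j}^2=\|w_{j-1}\|_{V_j}^2
 =\|w_{j-1}\|_{V_{j-1}}^2+\|w_{j-1}\|_{V_j-V_{j-1}}^2 .
\]
Summing over $j$, we obtain
\[
 \sum_{j=0}^J\|v_j\|_{V_j}^2
 =\|u\|_{V_0}^2+\sum_{j=0}^{J-1}\|w_j\|_{V_{j+1}-V_j}^2 .
\]
Now (\ref{3.17}) follows from (\ref{3.9}), (\ref{3.7}), (\ref{3.15}) and
(\ref{3.1}).

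For (\ref{3.18}), write $w=w_j$. By (\ref{3.10}) and (\ref{3.15}), it is enough
to estimate $F_j(c,w)$. The definition of $Q_j$ means that
$\iint\gamma_j\,c(y)w(y)\,dy\,dx=0$. Since $\gamma=\gamma_j$ for
$r\ge\Lambda h_j$, this gives
\[
 F_j(c,w)=-\iint_{r<\Lambda h_j}\gamma_j\,c(y)w(y)\,dy\,dx
 -\iint_{r\ge\Lambda h_j}\gamma_j\,c(y)w(x)\,dy\,dx .
\]
In the first integral $\gamma_j\le k(x,h_j)\lesssim\beta_j$, so its modulus is
$\lesssim\|c\|_{W_j}\|w\|_{W_j}$. By the Cauchy--Schwarz inequality and
(\ref{3.5}), the modulus of the second is
$\lesssim\|c\|_{V_j}(\int q_jw^2)^{1/2}$. We conclude with (\ref{3.15}).
\end{proof}

\begin{lemma}\label{lem3.6}
Let $e\in\M_J$ and $K_je=e-c$, and put $\eta=\|e\|_a^2-\|K_je\|_a^2$. Then
\begin{equation}\label{3.19}
 \|c\|_{D_j}^2\lesssim\eta,\qquad
 |a(K_je,v)|\lesssim\|c\|_{D_j}\|v\|_{D_j}\quad\forall v\in\M_j .
\end{equation}
For $j\ge1$ this holds for every kernel $\gamma\ge0$ for which $a$ is an inner
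product on $\M_J$, with constants depending only on $d$ and $\omega$.
\end{lemma}
\begin{proof}
For given $x$ and $y$, at most $2(d+1)$ of the differences
$\phi_{j,z}(x)-\phi_{j,z}(y)$ are nonzero. The Cauchy--Schwarz inequality
therefore gives
\begin{equation}\label{3.20}
 \sum_{z,z'}|a(\phi_{j,z},\phi_{j,z'})|\,|c(z)|\,|v(z')|
 \le2(d+1)\|c\|_{D_j}\|v\|_{D_j}.
\end{equation}
For the Jacobi step, $a(e,v)=\omega^{-1}\sum_zD_{j,z}c(z)v(z)$. Hence
\[
 \eta=2a(e,c)-\|c\|_a^2\ge2(\omega^{-1}-d-1)\|c\|_{D_j}^2,
\]
and the bound for $a(e-c,v)$ follows from (\ref{3.20}).

In a Gauss--Seidel sweep, the update at $z$ lowers the energy by $D_{j,z}c(z)^2$,
so $\eta=\|c\|_{D_j}^2$. Also
$a(K_je,\phi_{j,z})=-\sum_{z'}c(z')a(\phi_{j,z'},\phi_{j,z})$, where $z'$ runs
over the nodes visited after $z$. Again (\ref{3.20}) applies.

For $j=0$ we have $a(K_0e,v)=0$, and
$\eta=\|c\|_a^2\gtrsim\|c\|_{D_0}^2$ by (\ref{3.9}).
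\end{proof}

\begin{theorem}\label{thm3.7}
Let $\gamma$ satisfy (\ref{2.2})--(\ref{2.4}). There is a constant $C_0$,
depending only on $d,\Omega,h_0,\sigma,s_0,s_1,\Lambda$ and $\omega$, such that
Algorithm 1 satisfies
\[
 \|I-B_JA_J\|_a\le\frac{C_0}{1+C_0}<1\qquad\forall J\ge1 .
\]
In particular, for the kernels (\ref{1.1}) the bound is independent of the
measurable functions $\kappa\ge0$ and $s:\R^d\to[s_0,s_1]$.
\end{theorem}
\begin{proof}
Given $e\in\M_J$, put $e_{J+1}=e$ and $e_j=K_je_{j+1}=e_{j+1}-c_j$ for
$j=J,\dots,0$. Then $c_j\in\M_j$, and $u:=Ee=e_j-\sum_{l<j}c_l$ for each $j$. By
(\ref{3.19}) and (\ref{3.9}),
\[
 \sum_{j=0}^J\|c_j\|_{V_j}^2\lesssim\|e\|_a^2-\|u\|_a^2 .
\]
Decompose $u=\sum_jv_j$ as in Lemma \ref{lem3.5}. Since
$\sum_{j>l}v_j=u-Q_lu$,
\[
 \|u\|_a^2=\sum_{j=0}^Ja(u,v_j)
 =\sum_{j=0}^Ja(e_j,v_j)-\sum_{l=0}^{J-1}a(c_l,u-Q_lu).
\]
We estimate the first sum by (\ref{3.19}), (\ref{3.9}) and (\ref{3.17}), and the
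second by (\ref{3.18}) and (\ref{3.1}). This gives
\[
 \|u\|_a^2\lesssim\Big(\sum_{j=0}^J\|c_j\|_{V_j}^2\Big)^{1/2}\|u\|_a .
\]
Thus $\|Ee\|_a^2\le C_0(\|e\|_a^2-\|Ee\|_a^2)$, and the theorem follows from
(\ref{2.5}).
\end{proof}

\section{Uniform condition number of a damped BPX preconditioner}
The V-cycle multiplies by a dense matrix on each level. The BPX preconditioner
\cite{BPX} avoids this, but in our setting it is not uniform; see Remark
\ref{rem5.2}. Damping by a constant on each level was used for homogeneous
operators in \cite{BNWX,BPV}. Here the damping has to depend on the node as well.

\subsection{The preconditioner and its cost}
Put $\widehat W_j=V_j$ for $j\in\{0,J\}$, and $\widehat W_j=W_j$ otherwise. For
$f\in\M_J'$, define
\begin{equation}\label{4.1}
 Gf=\sum_{j=0}^J\sum_{z\in\N_j}\theta_{j,z}
 \frac{f(\phi_{j,z})}{D_{j,z}}\,\phi_{j,z},\qquad
 \theta_{j,z}=\frac{\widehat W_j(z)}{V_j(z)}\in(0,1].
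\end{equation}
The numbers $\theta_{j,z}$ are ratios of the explicit integrals (\ref{3.2}). They
are computed once, and any values within a fixed factor of them serve equally
well. After that, one application of $G$ consists of one sweep of restrictions,
a diagonal scaling and one sweep of prolongations. The number of nodes decreases
geometrically from level to level, so the work and the storage are
$O(\dim\M_J)$.

\subsection{The condition number}
Let $U_j=V_j^2/\widehat W_j$. By Lemma \ref{lem3.1},
$W_j\le\widehat W_j\le V_j\le U_j$ and $\sum_{i\le j}\widehat W_i\lesssim V_j$.

\begin{lemma}\label{lem4.1}
For all $c_j\in\M_j$,
\[
 \Big\|\sum_{j=0}^Jc_j\Big\|_a^2\lesssim\sum_{j=0}^J\|c_j\|_{U_j}^2 .
\]
\end{lemma}
\begin{proof}
Let $u=\sum_jc_j$. Apply (\ref{3.10}) to each term of
$\|u\|_a^2=\sum_ja(c_j,u)$. By (\ref{3.1}) and the Cauchy--Schwarz inequality,
\[
 \|u\|_a^2\lesssim\sum_j\|c_j\|_{W_j}^2
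 +\iint\Big(\sum_{j:\,\Lambda h_j\le r}|c_j(y)|\Big)^2\gamma\,dx\,dy .
\]
Fix $y$, and put $t_i=\sum_{j\ge i}|c_j(y)|$ and $t_{J+1}=0$. Consider the sets
$X_0=\{x:r\ge\Lambda h_0\}$ and $X_i=\{x:\Lambda h_i\le r<\Lambda h_{i-1}\}$,
$1\le i\le J$. The inner sum equals $t_i$ on $X_i$ and vanishes elsewhere. By
(\ref{3.3}) and (\ref{3.4}), $\int_{X_i}\gamma\,dx\lesssim\widehat W_i(y)$. The
integral in $x$ is therefore $\lesssim Y:=\sum_i\widehat W_i(y)t_i^2$.

We bound $Y$ as in Copson's inequality \cite{Copson}. Summation by parts gives
\[
 Y=\sum_j\Big(\sum_{i\le j}\widehat W_i(y)\Big)(t_j^2-t_{j+1}^2)
 \lesssim\sum_jV_j(y)|c_j(y)|\,t_j
 \le\Big(\sum_jU_j(y)c_j(y)^2\Big)^{1/2}Y^{1/2}.
\]
Hence $Y\lesssim\sum_jU_j(y)c_j(y)^2$, and we integrate in $y$.
\end{proof}

\begin{theorem}\label{thm4.2}
Let $\gamma$ satisfy (\ref{2.2})--(\ref{2.4}). Then
$f(Gf)\simeq f(A_J^{-1}f)$ for all $f\in\M_J'$. Consequently,
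${\rm cond}(GA_J)\lesssim1$.
\end{theorem}
\begin{proof}
Write $\|f\|_*=\sup_{u\in\M_J\setminus\{0\}}|f(u)|/\|u\|_a$, so that
$\|f\|_*^2=f(A_J^{-1}f)$. By (\ref{3.9}),
\[
 f(Gf)\simeq\sum_{j=0}^JN_j,\qquad
 N_j:=\sum_{z\in\N_j}\frac{\widehat W_j(z)f(\phi_{j,z})^2}{h_j^dV_j(z)^2}.
\]

{\em Upper bound.} Let $c_j$ be the $j$th inner sum in (\ref{4.1}). By
(\ref{3.8}) and (\ref{3.9}), $\|c_j\|_{U_j}^2\simeq N_j$. Lemma \ref{lem4.1}
gives $\|Gf\|_a^2\lesssim f(Gf)\le\|f\|_*\|Gf\|_a$. Hence
$f(Gf)\lesssim\|f\|_*^2$.

{\em Lower bound.} Define $g_j\in\M_j$ by $(g_j,v)_{V_j}=f(v)$ for all
$v\in\M_j$. By (\ref{3.13}) and the Cauchy--Schwarz inequality,
\[
 g_j(z)^2\lesssim\sum_{z'}e^{-\mu|z-z'|/h_j}
 \frac{f(\phi_{j,z'})^2}{h_j^{2d}V_j(z')^2}.
\]
Multiply by $h_j^d\widehat W_j(z)$ and sum over $z$. By (\ref{3.6}) and
(\ref{3.8}), we get
\begin{equation}\label{4.2}
 \|g_j\|_{\widehat W_j}^2\lesssim N_j .
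\end{equation}
Put $p_0=g_0$ and $p_j=g_j-g_{j-1}$. Since
$(g_j,g_{j-1})_{V_j}=f(g_{j-1})=\|g_{j-1}\|_{V_{j-1}}^2$,
\[
 \|p_j\|_{V_j}^2=\|g_j\|_{V_j}^2-\|g_{j-1}\|_{V_{j-1}}^2
 +\|g_{j-1}\|_{V_j-V_{j-1}}^2,\qquad j\ge1 .
\]
We sum over $j$ and use (\ref{3.7}), (\ref{4.2}) and $\widehat W_J=V_J$. The
result is
\begin{equation}\label{4.3}
 \sum_{j=0}^J\|p_j\|_{V_j}^2
 =\|g_J\|_{V_J}^2+\sum_{j=0}^{J-1}\|g_j\|_{V_{j+1}-V_j}^2
 \lesssim\sum_{j=0}^JN_j .
\end{equation}
Now let $u\in\M_J$, take $v_j$ as in Lemma \ref{lem3.5}, and put $w_j=u-Q_ju$.
For $j\ge1$ we have $v_j=w_{j-1}-w_j$, and the orthogonality of $w_j$ and of
$w_{j-1}$ yields
\[
 (g_{j-1},v_j)_{V_j}=(g_{j-1},w_{j-1})_{V_j}=(g_{j-1},w_{j-1})_{V_j-V_{j-1}} .
\]
Therefore
\[
 f(u)=\sum_{j=0}^J(g_j,v_j)_{V_j}
 =\sum_{j=0}^J(p_j,v_j)_{V_j}+\sum_{j=0}^{J-1}(g_j,w_j)_{V_{j+1}-V_j}.
\]
We estimate the first sum on the right by (\ref{4.3}) and (\ref{3.17}), and the
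second by (\ref{3.7}), (\ref{4.2}), (\ref{3.15}) and (\ref{3.1}). This gives
$f(u)^2\lesssim\|u\|_a^2\sum_jN_j$, that is, $\|f\|_*^2\lesssim f(Gf)$.
\end{proof}

\section{Other kernels: extensions and counterexamples}
\subsection{Reaction terms and finite horizons}
\begin{corollary}\label{cor5.1}
Theorems \ref{thm3.7} and \ref{thm4.2} also hold in the following cases, with the
weights (\ref{3.2}) taken for the kernels constructed in the proof.
\begin{itemize}
\item[(i)] The form is $a(u,v)+(u,v)_\varrho$, where $\varrho>0$ is measurable
and $\sup_\Omega\varrho\le\Lambda\inf_\Omega\varrho$. The constants do not
depend on the size of $\varrho$.
\item[(ii)] The kernel $\tilde\gamma\ge0$ satisfies (\ref{2.2}) only for
$r\le\delta$, and $\tilde\gamma\le\Lambda r^{-d-2s_0}$ for $r>\delta$. The
function $k$ satisfies (\ref{2.3}) and $\Lambda^{-1}\le k(x,\delta)\le\Lambda$
for all $x$. The constants then also depend on $\delta$.
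\end{itemize}
\end{corollary}
\begin{proof}
(i) Fix a ball $B$ at positive distance from $\Omega$, and put
$m(y)=\int_Br^{-d-2s_0}dx$. Then $m\simeq1$ on $\Omega$. Let $\psi=\varrho/m$ on
$\Omega$ and $\psi=\inf_\Omega\varrho/m$ elsewhere. The kernel
$\gamma_*=1_B(x)\psi(y)r^{-d-2s_0}$ generates the form $(u,v)_\varrho$. It
satisfies (\ref{2.2})--(\ref{2.4}) with $k_*=(\inf\psi)1_B(x)r^{-d-2s_0}$ and a
comparison constant $\lesssim1$. These conditions are preserved under sums, so
the theorems apply to $\gamma+\gamma_*$.

(ii) Let $\gamma=\tilde\gamma$ for $r\le\delta$, and $\gamma=k(x,r)$ for
$r>\delta$. Then (\ref{2.2})--(\ref{2.4}) hold, and
$|\gamma-\tilde\gamma|\lesssim1_{\{r>\delta\}}r^{-d-2s_0}$. Hence the
corresponding forms satisfy
\begin{equation}\label{5.1}
 |a(u,v)-\tilde a(u,v)|\lesssim\|u\|_{L^2}\|v\|_{L^2}.
\end{equation}
For $\delta/2\le|\xi|\le\delta$ and an integer
$n>2\operatorname{diam}\Omega/\delta$,
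\[
 \|u\|_{L^2}\le\|u(\cdot+n\xi)-u\|_{L^2}\le n\|u(\cdot+\xi)-u\|_{L^2}.
\]
Both kernels are at least $\Lambda^{-1}$ for $r\le\delta$, so both forms control
$\|u\|_{L^2}^2$. By (\ref{5.1}) they are equivalent. Thus (\ref{3.9}),
(\ref{3.17}), Lemma \ref{lem3.6} and Theorem \ref{thm4.2} hold for $\tilde a$.

It remains to check (\ref{3.18}). We have
$W_j\gtrsim\inf q_j\ge\inf q_0\gtrsim1$. Therefore (\ref{5.1}) and (\ref{3.15})
give
\[
 |(a-\tilde a)(c,u-Q_ju)|\lesssim\|c\|_{W_j}\|u-Q_ju\|_{W_j}
 \lesssim\|c\|_{V_j}b_j(u)^{1/2}.
\]
The proof of Theorem \ref{thm3.7} now applies to $\tilde a$.
\end{proof}

Part (i) covers implicit time stepping, uniformly in the step size. Part (ii)
covers the truncated and tempered versions of (\ref{1.1}), with measurable order
and bounded contrast. It also covers the kernel
$\sqrt{\kappa(x)\kappa(y)}\,r^{-d-s(x)-s(y)}$ of \cite{Alzahrani} when the
contrast is bounded and $s$ is log-H\"older continuous. Indeed,
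$r^{s(x)-s(y)}$ is then bounded above and below for $r\le1/2$.

\begin{remark}\label{rem5.2}
The damping in (\ref{4.1}) cannot be dropped. Take $\gamma=\gamma_*$ with
$\varrho=1$, so that $a$ is the $L^2$ inner product, and let $f=a(g,\cdot)$ with
$g\in\M_J$. If all $\theta_{j,z}$ are replaced by $1$, then
$f(Gf)\simeq\sum_j\|Q_jg\|_a^2$. This equals $(J+1)\|g\|_a^2$ for $g\in\M_0$,
and $\|g\|_a^2$ for $g\perp\M_{J-1}$. Whenever $\M_J\ne\M_{J-1}$, the condition
number is therefore $\gtrsim J+1$.
\end{remark}

\subsection{The choice of the mean}
Call $\mathfrak m:[0,\infty)^2\to[0,\infty)$ a {\em mean} if it is continuous,
symmetric, nondecreasing in each variable, homogeneous of degree one, and
$\mathfrak m(1,1)=1$. In this subsection we assume that $h_J\le1$ and that
$\T_J$ is a regular refinement of $\T_{J-1}$. We use only the following
property: for each simplex of $\T_{J-1}$ and each of its vertices, the half-size
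copy of the simplex at that vertex belongs to $\T_J$.

\begin{theorem}\label{thm5.3}
{\rm(i)} Let $0<s<1$, and let $\mathfrak m$ be a mean. For the kernels
$\mathfrak m(\kappa(x),\kappa(y))\,r^{-d-2s}$, the norm $\|I-B_JA_J\|_a$ is
bounded away from one, uniformly in $J$ and in all positive bounded $\kappa$, if
and only if $\mathfrak m(1,0)>0$. For every mean, every $J$ and every $t\ge1$,
there is a function $\kappa$ with values in $\{1,t\}$ such that
\[
 \|I-B_JA_J\|_a\ge1-C\,\mathfrak m(1,1/t).
\]
{\rm(ii)} Let $s_0<s_1$. For every $J$, there is a function $s$ with values in
$\{s_0,s_1\}$ such that the kernel $r^{-d-s(x)-s(y)}$ gives
\[
 \|I-B_JA_J\|_a\ge1-C\,h_J^{s_1-s_0}.
\]
The constants $C$ are independent of $t$ and $J$.
\end{theorem}
\begin{proof}
For $\alpha,\alpha'\ge0$, every mean satisfies
\[
 \mathfrak m(1,0)(\alpha+\alpha')\le2\mathfrak m(\alpha,\alpha')
 \le2(\alpha+\alpha').
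\]
If $\mathfrak m(1,0)>0$, Theorem \ref{thm3.7} therefore applies with
$\Lambda=2/\mathfrak m(1,0)$. If $\mathfrak m(1,0)=0$, the lower bound in (i)
tends to one as $t\to\infty$. So only the two lower bounds need proof.

Choose an edge of $\T_{J-1}$ that joins a node $z\in\N_{J-1}$ to a boundary node,
and let $z'$ be its midpoint. The functional $\ell(v)=v(z')-v(z)/2$ vanishes on
$\M_{J-1}$. Take a simplex of $\T_{J-1}$ containing this edge, and let
$T\in\T_J$ be its half-size copy at $z$. All vertices of $T$ are interior nodes,
and $z$ and $z'$ are among them. Let $u$ be the sum of the hat functions of level
$J$ at the vertices of $T$. Then $u=1$ on $T$ and $\ell(u)=1/2$. Put
$D=\min\{D_{J,z},D_{J,z'}\}$.

Define $e\in\M_J$ by $a(e,v)=\ell(v)$ for all $v\in\M_J$. Then
$\|e\|_a^2\ge1/(4\|u\|_a^2)$. Write $K_Je=e-c$. By Lemma \ref{lem3.6},
\[
 \|c\|_{D_J}^2\lesssim2a(e,c)-\|c\|_a^2\le2\ell(c)
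 \lesssim D^{-1/2}\|c\|_{D_J},
\]
so $\ell(c)\lesssim1/D$. We have $Ee=e-c-v$ for some $v\in\M_{J-1}$, and
$a(e,v)=0$. Hence $\|Ee\|_a^2\ge\|e\|_a^2-2\ell(c)$, and (\ref{2.5}) gives
\begin{equation}\label{5.2}
 \|I-B_JA_J\|_a\ge1-C\,\|u\|_a^2/D,
\end{equation}
where $C$ depends only on $d$ and $\omega$.

Write $h=h_J$. For a fixed $\alpha\in(0,1)$ and for
$\phi\in\{\phi_{J,z},\phi_{J,z'}\}$, scaling gives
\[
 \iint\frac{|u(x)-u(y)|^2}{r^{d+2\alpha}}\,dy\,dx\le Ch^{d-2\alpha},\qquad
 \iint_{T\times T}\frac{|\phi(x)-\phi(y)|^2}{r^{d+2\alpha}}\,dy\,dx
 \ge C^{-1}h^{d-2\alpha}.
\]
The set $T\times T$ contributes nothing to $\|u\|_a^2$.

For (i), take $\kappa=t$ on $T$ and $\kappa=1$ elsewhere. Then
$\|u\|_a^2\le C\mathfrak m(t,1)h^{d-2s}$ and $D\ge C^{-1}th^{d-2s}$. For (ii),
take $s=s_1$ on $T$ and $s=s_0$ elsewhere. Then
$\|u\|_a^2\le Ch^{d-s_0-s_1}$ and $D\ge C^{-1}h^{d-2s_1}$. In both cases
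(\ref{5.2}) gives the stated bound.
\end{proof}

\begin{remark}\label{rem5.4}
The constant in Theorem \ref{thm3.7} cannot stay bounded as $s_1\to1$. Take
$\gamma=(1-s)\kappa(x)r^{-d-2s}$ with $\kappa$ as in (i), and fix the mesh. As
$s\to1$, dominated convergence in $x$ shows that $\|v\|_a^2$ tends to a fixed
multiple of $\int\kappa|\nabla v|^2$ for each $v\in\M_J$. Thus $\|u\|_a^2/D$
tends to a quantity of size $O(1/t)$, and (\ref{5.2}) applies. Independence of
the contrast is therefore a property of the nonlocal model, and it is lost in the
local limit.
\end{remark}

\section{Conclusions}
Earlier multilevel theory for fractional diffusion compares the energy with a
fixed Sobolev norm, or uses regularity of the order. We have instead estimated
the elementary form at each centre separately, with projections weighted by the
tail of the kernel. For all kernels comparable to (\ref{1.1}), this gives a
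uniformly convergent V-cycle and a uniform preconditioner of linear cost, for
arbitrary measurable order in $[s_0,s_1]$ and arbitrary diffusivity. Theorem
\ref{thm5.3} identifies the means of the diffusivities for which the V-cycle has
this property.

Our constants are not explicit, and no numerical experiments are reported. The
analysis does not cover locally refined meshes, a finite horizon combined with
unbounded contrast, or an order prescribed independently across an interface, as
is allowed in \cite{DEliaGlusa}. These cases are left for future work.

\begin{thebibliography}{99}
\bibitem{AinsworthGlusa} M. Ainsworth and C. Glusa, {\em Aspects of an adaptive
finite element method for the fractional Laplacian: a priori and a posteriori
error estimates, efficient implementation and multigrid solver}, Comput. Methods
Appl. Mech. Engrg., 327 (2017), pp.~4--35.
\bibitem{Alzahrani} H. Alzahrani, G. Turkiyyah, O. Knio, and D. Keyes,
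{\em Space-fractional diffusion with variable order and diffusivity:
discretization and direct solution strategies}, arXiv:2108.12772.
\bibitem{BNWX} J. P. Borthagaray, R. H. Nochetto, S. Wu, and J. Xu, {\em Robust
BPX preconditioner for fractional Laplacians on bounded Lipschitz domains}, Math.
Comp., 92 (2023), pp.~2439--2473.
\bibitem{BPV} J. H. Bramble, J. E. Pasciak, and P. S. Vassilevski,
{\em Computational scales of Sobolev norms with application to preconditioning},
Math. Comp., 69 (2000), pp.~463--480.
\bibitem{BPWX} J. H. Bramble, J. E. Pasciak, J. Wang, and J. Xu, {\em Convergence
estimates for multigrid algorithms without regularity assumptions}, Math. Comp.,
57 (1991), pp.~23--45.
\bibitem{BPX} J. H. Bramble, J. E. Pasciak, and J. Xu, {\em Parallel multilevel
preconditioners}, Math. Comp., 55 (1990), pp.~1--22.
\bibitem{BrambleXu} J. H. Bramble and J. Xu, {\em Some estimates for a weighted
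$L^2$ projection}, Math. Comp., 56 (1991), pp.~463--476.
\bibitem{CNOS} L. Chen, R. H. Nochetto, E. Ot\'arola, and A. J. Salgado,
{\em Multilevel methods for nonuniformly elliptic operators and fractional
diffusion}, Math. Comp., 85 (2016), pp.~2583--2607.
\bibitem{Copson} E. T. Copson, {\em Note on series of positive terms}, J. London
Math. Soc., 3 (1928), pp.~49--51.
\bibitem{DEliaGlusa} M. D'Elia and C. Glusa, {\em A fractional model for
anomalous diffusion with increased variability. Analysis, algorithms and
applications to interface problems}, arXiv:2101.11765.
\bibitem{DMS} S. Demko, W. F. Moss, and P. W. Smith, {\em Decay rates for
inverses of band matrices}, Math. Comp., 43 (1984), pp.~491--499.
\bibitem{DSW} M. Dryja, M. V. Sarkis, and O. B. Widlund, {\em Multilevel Schwarz
methods for elliptic problems with discontinuous coefficients in three
dimensions}, Numer. Math., 72 (1996), pp.~313--348.
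\bibitem{FHMP} M. Faustmann, P. Hilbert, A. Mira\c{c}i, and D. Praetorius,
{\em Robust multigrid on adaptive meshes for the integral fractional Laplacian},
arXiv:2611.06577.
\bibitem{FMP} M. Faustmann, J. M. Melenk, and M. Parvizi, {\em On the stability
of Scott--Zhang type operators and application to multilevel preconditioning in
fractional diffusion}, ESAIM Math. Model. Numer. Anal., 55 (2021), pp.~595--625.
\bibitem{JiangXu} Y. Jiang and X. Xu, {\em Multigrid methods for space fractional
partial differential equations}, J. Comput. Phys., 302 (2015), pp.~374--392.
\bibitem{KV} H. Kempka and J. Vyb\'iral, {\em Spaces of variable smoothness and
integrability: characterizations by local means and ball means of differences},
arXiv:1103.5357.
\bibitem{Lei} W. Lei, G. Turkiyyah, and O. Knio, {\em Finite element
discretizations for variable-order fractional diffusion problems},
arXiv:2302.02863.
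\bibitem{Lu} J. Lu, Y. Nie, H. Zhang, and P. Zhang, {\em A mesh- and
horizon-robust preconditioner for finite element discretizations of
volume-constrained nonlocal diffusion problems}, arXiv:2609.24143.
\bibitem{Oswald} P. Oswald, {\em On the robustness of the BPX-preconditioner with
respect to jumps in the coefficients}, Math. Comp., 68 (1999), pp.~633--650.
\bibitem{SRS} R. Schneider, O. Reichmann, and C. Schwab, {\em Wavelet solution of
variable order pseudodifferential equations}, Calcolo, 47 (2010), pp.~65--101.
\bibitem{Tyulenev} A. I. Tyulenev, {\em Some new function spaces of variable
smoothness}, arXiv:1410.8360.
\bibitem{Uemura} T. Uemura, {\em On some path properties of symmetric stable-like
processes for one dimension}, Potential Anal., 16 (2002), pp.~79--91.
\bibitem{Xu92} J. Xu, {\em Iterative methods by space decomposition and subspace
correction}, SIAM Rev., 34 (1992), pp.~581--613.
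\bibitem{XuZhu} J. Xu and Y. Zhu, {\em Uniform convergent multigrid methods for
elliptic problems with strongly discontinuous coefficients}, Math. Models Methods
Appl. Sci., 18 (2008), pp.~77--105.
\end{thebibliography}

\end{document}
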